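# From Sound to Complete: Monadic Combinatory Algebras for Every Tripos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen, Grunfeld, Kirst and Miquey showed that a Monadic Combinatory Algebra (MCA), together with a modality and a separator, induces a tripos. We prove the converse: every tripos over $\mathbf{Set}$ arises in this way. Two truth values and one fixed monad, combining angelic and demonic choice, suffice for all consistent triposes. The continuation monad with two answers also suffices. These results follow from a representation theorem that identifies the triposes of any effect with a compositional two-valued modality and recursion. Such an effect yields all consistent triposes exactly when it has angelic and demonic choice of every arity. In contrast, the partial, relational, stateful and parameterized instances miss one explicit tripos, whatever truth values and natural modality they use. Finally, the separator can be dropped from a two-valued presentation exactly when the topos is the ex/reg completion of its assemblies.

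## 1 Introduction

Realizability turns a model of computation into a model of higher-order logic. In its traditional form, it starts from a partial combinatory algebra (PCA) and produces a tripos [10, 14]. Cohen, Grunfeld, Kirst and Miquey [5] extended this construction to Monadic Combinatory Algebras, whose application takes values in a monad. Their main realizability theorem states that every *monadic core*, an MCA with a modality and a separator, induces an evidenced frame and hence a tripos.

That theorem leaves the range of the construction undetermined. Implicative algebras [12] and evidenced frames [6] are known to present all triposes, but neither imposes equations on programs. In an MCA, the $\beta$-law is an equality in the monad, and partial applications are pure. An abstract tripos supplies no such structure. Moreover, evaluation may take arbitrarily many steps, whereas only boundedly many entailments can in general be composed uniformly.

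This paper determines the range: it consists of all triposes. We first extract from a tripos a universal application that satisfies the combinator laws as inequalities. We then solve the actual equations by a least fixed point. The solution lies below the universal application, so it inherits uniform soundness however long evaluation runs. The argument works for many effects, and it characterizes the triposes that each of them presents.

The closest result on monadic cores is due to Castro, Cohen, Grunfeld and Miquey [3]. They extend the construction to other base toposes and show that it is 2-fully faithful for a notion of simulation. Our results address the complementary question about objects. Yamada [15] studies topologies on the resulting toposes. The idea of extracting a universal application from implication comes from Hofstra [9] and Frey [8], who treat triposes with freely added existential quantifiers. Faber and van Oosten [7] turn weak combinator laws into strict ones for PCAs. The monad we use, and its decomposition into angelic and demonic choice, are familiar from the refinement calculus [1].

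**Outline and Main Contributions.**

- Sec. 2 recalls triposes and monadic cores.
- Sec. 3 characterizes the triposes induced by a given recursive effect (Thm. 8).
- Sec. 4 proves completeness (Thm. 12) and classifies the complete recursive effects (Thm. 14). It then treats the instances of [5] (Thm. 15, Cor. 16) and the ex/reg question raised there (Thm. 17).
- Sec. 5 concludes, and the appendices contain two deferred proofs.

## 2 Background

We work in ZFC and identify Heyting prealgebras with their poset reflections.

### 2.1 Triposes

A *tripos* is a functor $\mathcal T$ from $\mathbf{Set}^{\mathrm{op}}$ to Heyting algebras with two properties. Reindexing maps have adjoints $\exists,\forall$ satisfying the Beck–Chevalley condition for all pullbacks. There is also a *generic predicate* $\mathrm{tr}\in\mathcal T(\Sigma)$, of which every predicate is a reindexing. A tripos is *consistent* if $\top\neq\bot$ in $\mathcal T(1)$.

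We write predicates as families, and $\varphi_i\vdash_{i\in I}\psi_i$ for the order of $\mathcal T(I)$. Such an entailment is *uniform* in $i$. We call $\varphi_i$ *true* if the reindexing of $\varphi$ along $i:1\to I$ is $\top$, and *false* if it is $\bot$. A pointwise true predicate need not be $\top$.

Besides Heyting algebra reasoning, we use reindexing along arbitrary functions and the rules

$$\chi_i\wedge\exists_{j\in J_i}\varphi_{ij}\vdash_i\psi_i\iff\chi_i\wedge\varphi_{ij}\vdash_{i,\,j\in J_i}\psi_i,\tag{$\exists$}$$

$$\chi_i\vdash_i\forall_{j\in J_i}\varphi_{ij}\iff\chi_i\vdash_{i,\,j\in J_i}\varphi_{ij}.\tag{$\forall$}$$

For $\gamma\in\mathcal T(G)$, put $\gamma[U]:=\exists_{g\in U}\gamma(g)$. This is a predicate on $\mathcal P(G)$. By $(\exists)$, we have $\gamma(g)\vdash_{g\in U}\gamma[U]$ and $\gamma[U]\vdash_{U\subseteq V}\gamma[V]$, uniformly in all variables.

### 2.2 Monadic Cores

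Let $M$ be a monad on $\mathbf{Set}$, with unit $[x]$ and bind $\mathsf{let}\ x\Leftarrow m\ \mathsf{in}\ f(x)$. Consider a set $\mathbb A$ of codes with an application $\cdot:\mathbb A\times\mathbb A\to M\mathbb A$. Expressions are built from variables and codes by a formal application $\bullet$, associating to the left. Closed expressions are evaluated by

$$\nu(c)=[c],\qquad \nu(t\bullet t')=\mathsf{let}\ a\Leftarrow\nu(t)\ \mathsf{in}\ \mathsf{let}\ b\Leftarrow\nu(t')\ \mathsf{in}\ a\cdot b.$$

**Definition 1 (MCA [5]).** An *MCA* is such a structure with a code $\langle\lambda x_0\dots x_n.t\rangle$ for each expression $t$ in the variables $x_0,\dots,x_n$, taken up to renaming, such that

$$\langle\lambda x_0\dots x_{n+1}.t\rangle\cdot c=[\langle\lambda x_1\dots x_{n+1}.t\{c/x_0\}\rangle],\qquad\langle\lambda x.t\rangle\cdot c=\nu(t\{c/x\}).$$

**Definition 2 (Monadic Core [5]).** A *modality* over a complete Heyting algebra $\Omega$ assigns $\Diamond m(\phi)\in\Omega$ to all $m\in MX$ and $\phi:X\to\Omega$, subject to the following laws.

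- *After-Return:* $\phi(x)\le\Diamond[x](\phi)$.
- *After-Bind:* $\Diamond m\big(x\mapsto\Diamond(f(x))(\phi)\big)\le\Diamond(\mathsf{let}\ x\Leftarrow m\ \mathsf{in}\ f(x))(\phi)$.
- *Internal Monotonicity:* $\bigwedge_x(\phi(x)\to\psi(x))\le\Diamond m(\phi)\to\Diamond m(\psi)$.

It is *natural* if $\Diamond(Mf(m))(\phi)=\Diamond m(\phi\circ f)$ for all functions $f$.

A *separator* is a set $\mathcal S\subseteq\mathbb A$ that contains $\langle\lambda\vec x.t\rangle$ whenever it contains all codes in $t$, and that satisfies *progress*: $\Diamond(a\cdot b)(0)=0$ for $a,b\in\mathcal S$. A *monadic core* is a tuple $(\mathbb A,\Omega,\Diamond,\mathcal S)$ of these data.

Naturality is part of the definition in [5], but it is not used in the proof of the next theorem and is not required in [3]. We keep track of it, because it matters for continuations.

**Theorem 3 (Soundness [5, Sec. 4.1]).** *A monadic core induces an evidenced frame, and thereby a tripos. Its predicates on $I$ are the families $\varphi_i\in\Omega^{\mathbb A}$, and*

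$$\varphi_i\vdash_i\psi_i\iff\exists e\in\mathcal S.\ \forall i,c.\ \ \varphi_i(c)\le\Diamond(e\cdot c)(\psi_i).$$

We call $e$ *evidence*, and we use "induces" up to isomorphism of triposes. The constants $1$ and $0$ give $\top$ and $\bot$. For $s\in\mathcal S$, the characteristic function $\delta_s$ of $\{s\}$ is true, with evidence $\langle\lambda x.s\rangle$.

A core is *two-valued* if $\Omega=\{0,1\}$. We then write $m\models U$ for $\Diamond m(U)=1$. Its predicates are families of sets of codes. Existential quantification is union, as the definition of entailment shows.

## 3 Representing Triposes by MCAs

This section identifies the triposes that a given effect can present. Sec. 3.1 describes the effects, Sec. 3.2 states the criterion, and Sec. 3.3 constructs the algebra.

### 3.1 Recursive Effects

Let $NX$ be the set of upward closed families of subsets of $X$, including the empty family and $\mathcal P(X)$. This is the *monotone neighborhood monad*:

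$$[x]=\{U\mid x\in U\},\qquad \mathsf{let}\ x\Leftarrow\mathcal U\ \mathsf{in}\ f(x)=\{V\mid\{x\mid V\in f(x)\}\in\mathcal U\}.$$

It carries the modality $\mathcal U\models U\iff U\in\mathcal U$.

An *effect* is a monad $M$ with a two-valued modality. It determines maps $\mathrm{wp}:MX\to NX$ by $\mathrm{wp}(m)=\{U\mid m\models U\}$. The effect is *exact* if $\mathrm{wp}$ preserves unit and bind, that is, if After-Return and After-Bind are equalities. Exact modalities are natural.

**Definition 4 (Recursive Effect).** A *system* over a set $X$ is a set $Z$ of unknowns with one equation for each $z\in Z$, of one of the forms

$$z=m\quad(m\in MX),\qquad\qquad z=\mathsf{let}\ x\Leftarrow z'\ \mathsf{in}\ z_x\quad(z',z_x\in Z).$$

A *bound* is a map $k:Z\to NX$ satisfying, respectively,

$$\mathrm{wp}(m)\subseteq k(z),\qquad\qquad\big(\mathsf{let}\ x\Leftarrow k(z')\ \mathsf{in}\ k(z_x)\big)\subseteq k(z).$$

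An effect is *recursive* if it is exact and every system has a solution $h:Z\to MX$ with $\mathrm{wp}(h(z))\subseteq k(z)$ for all $z$ and all bounds $k$.

**Lemma 5.** *An exact effect is recursive if each $MX$ has a partial order such that all chains, including the empty one, have suprema, bind is monotone in both arguments, and $\mathrm{wp}$ sends suprema of chains to unions.*

*Proof.* Iterate the right-hand sides transfinitely from the least element, taking suprema at limits. The iterates increase and stabilize at a solution. By induction, their images under $\mathrm{wp}$ lie below every bound. The successor step uses exactness. ∎

With the inclusion order, Lem. 5 applies to $N$. It also applies to the powerset and sub-singleton monads with the *angelic* modality, for which $m\models U$ means $m\cap U\ne\emptyset$.

### 3.2 Bases

Given $\gamma\in\mathcal T(G)$, call $g\in G$ true if $\gamma(g)$ is true.

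**Definition 6 (Basis).** A predicate $\gamma\in\mathcal T(G)$ is a *basis* if the following hold.

- **(B1)** Every predicate on a set $I$ equals $(\gamma[U_i])_{i\in I}$ for some sets $U_i\subseteq G$.
- **(B2)** $G$ has at least two true elements, and there is an injection $\langle-,-\rangle:G^2\to G$ with $\gamma\langle a,b\rangle=\gamma(a)\wedge\gamma(b)$ in $\mathcal T(G^2)$.
- **(B3)** For every pointwise true $\theta\in\mathcal T(I)$ there are true $w_i\in G$ with $\gamma(w_i)\vdash_i\theta_i$.

A map $f:G\to MG$ is *sound* if $\gamma(g)\vdash\gamma[U]$ uniformly over the pairs $(g,U)$ with $f(g)\models U$. The effect *tracks* the basis if, whenever $\gamma(g_i)\vdash_i\gamma[U_i]$, some sound $f$ satisfies $f(g_i)\models U_i$ for all $i$.

**Lemma 7.** *Suppose $\pi\in\mathcal T(L)$ satisfies (B1) and (B3), and $\pi(a\sqcap b)=\pi(a)\wedge\pi(b)$ in $\mathcal T(L^2)$ for some operation $\sqcap$ on $L$. Then some reindexing of $\pi$ is a basis. In particular, every tripos has a basis.*

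*Proof.* Let $G$ be the set of finite binary trees with leaves in $L$. Reindex $\pi$ along the map $G\to L$ that evaluates a tree using $\sqcap$. The leaves give (B1) and (B3), and joining two trees gives the pairing. By (B3) there is a true leaf $t$, and $\langle t,t\rangle$ is a second true element.

The hypotheses hold for $\pi=\mathrm{tr}$, since every predicate is a reindexing of it. ∎

**Theorem 8 (Representation).** *Fix a recursive effect. A consistent tripos is induced by a core over this effect with at least two codes if and only if it has a basis that the effect tracks. Given such a basis $\gamma\in\mathcal T(G)$, one can take $G$ as the set of codes and its true elements as the separator.*

A two-valued core with a single code induces just the tripos of subsets $I\mapsto\mathcal P(I)$.

*Proof of necessity.* Given a core, take $G=\mathbb A$ and $\gamma(c)=\{c\}$. Then $\gamma[U]=U$, which gives (B1).

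For (B2), put $\langle a,b\rangle=\langle\lambda z.z\bullet a\bullet b\rangle$, $p_1=\langle\lambda xy.x\rangle$ and $p_2=\langle\lambda xy.y\rangle$. Then $\langle a,b\rangle\cdot p_1=[a]$ and $\langle a,b\rangle\cdot p_2=[b]$. The unit is injective by exactness, so the pairing is injective and the true codes $p_1,p_2$ are distinct. The codes $\langle\lambda x.x\bullet p_j\rangle$ show that $\{\langle a,b\rangle\}$ uniformly entails $\{a\}$ and $\{b\}$. If $e_1,e_2$ are evidence for $\chi_{ab}\vdash\{a\}$ and $\chi_{ab}\vdash\{b\}$, then

$$\big\langle\lambda x.\langle\lambda uvz.z\bullet u\bullet v\rangle\bullet(e_1\bullet x)\bullet(e_2\bullet x)\big\rangle$$

is evidence for $\chi_{ab}\vdash\{\langle a,b\rangle\}$. Thus $\{\langle a,b\rangle\}$ is the meet.

For (B3), choose evidence $w_i\in\mathcal S$ for the truth of $\theta_i$. Each $w_i$ is true, and $w_i\cdot w_i\models\theta_i$. Hence $\langle\lambda x.x\bullet x\rangle$ is evidence for $\{w_i\}\vdash_i\theta_i$.

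Finally, if $e$ is evidence for $\{g_i\}\vdash_iU_i$, take $f(g)=e\cdot g$. The same $e$ is evidence that $f$ is sound. ∎

### 3.3 From Bases to Monadic Cores

Fix a consistent tripos and a basis $\gamma\in\mathcal T(G)$ tracked by a recursive effect. Let $\mathcal S$ be the set of true elements. By (B2), $\mathcal S$ has two elements and $\mathcal S^2$ injects into it, so it is infinite.

Call a relation $Q\subseteq G\times G\times\mathcal P(G)$ *valid* if

$$\gamma(q)\wedge\gamma(b)\vdash_{(q,b,U)\in Q}\gamma[U].$$

**Lemma 9 (Universal Application).** *There is a map $*:G\times G\to MG$ with the following properties.*

1. *The relation $\{(a,b,U)\mid a*b\models U\}$ is valid.*
2. *For every valid $Q$ there are infinitely many $p\in\mathcal S$ such that $\langle p,q\rangle*b\models U$ for all $(q,b,U)\in Q$.*

We call such a $p$ an *index* of $Q$.

*Proof.* On the set of all valid relations, consider the predicate

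$$\theta_Q:=\forall_{(q,b,U)\in Q}\big(\gamma(q)\wedge\gamma(b)\to\gamma[U]\big).$$

It is pointwise true, so (B3) gives $w_Q\in\mathcal S$ with $\gamma(w_Q)\vdash_Q\theta_Q$. By $(\forall)$ and (B2),

$$\gamma\big\langle\langle\langle w_Q,z\rangle,q\rangle,b\big\rangle\vdash\gamma[U]$$

uniformly in valid $Q$, $z\in\mathcal S$ and $(q,b,U)\in Q$. Let $f$ be a sound map tracking this entailment, and put $a*b:=f\langle a,b\rangle$. Soundness and (B2) give (1). The elements $\langle w_Q,z\rangle$ with $z\in\mathcal S$ give (2). ∎

We now choose five distinct indices $k_1,k_0,s_2,s_1,s_0$, in this order, and use them to name codes. The letters $a,b,c,q$ range over $G$.

| Index | Relation | Code named |
|---|---|---|
| $k_1$ | all $(a,c,\{a\})$ | $\mathsf K(a):=\langle k_1,a\rangle$ |
| $k_0$ | all $(q,c,\{\mathsf K(c)\})$ | $\mathsf K:=\langle k_0,k_0\rangle$ |
| $s_2$ | $Q_{\mathsf S}$, defined below | $\mathsf S(a,b):=\langle s_2,\langle a,b\rangle\rangle$ |
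| $s_1$ | all $(a,c,\{\mathsf S(a,c)\})$ | $\mathsf S(a):=\langle s_1,a\rangle$ |
| $s_0$ | all $(q,c,\{\mathsf S(c)\})$ | $\mathsf S:=\langle s_0,s_0\rangle$ |

Here $Q_{\mathsf S}$ consists of the triples $(\langle a,b\rangle,c,U)$ such that

$$\big(\mathsf{let}\ x\Leftarrow a*c\ \mathsf{in}\ \mathsf{let}\ y\Leftarrow b*c\ \mathsf{in}\ x*y\big)\models U.$$

The other four relations are valid by (B2), since the previously chosen indices are true. To see that $Q_{\mathsf S}$ is valid, associate with each of its triples the sets

$$Y_x=\{y\mid x*y\models U\},\qquad X=\{x\mid b*c\models Y_x\}.$$

Exactness gives $a*c\models X$. Reindexing Lem. 9(1) three times yields, uniformly in the triple,

$$\gamma(a)\wedge\gamma(c)\vdash\gamma[X],\qquad\gamma(b)\wedge\gamma(c)\vdash_{x\in X}\gamma[Y_x],\qquad\gamma(x)\wedge\gamma(y)\vdash_{x\in X,\,y\in Y_x}\gamma[U].$$

Two uses of $(\exists)$ give $\gamma(a)\wedge\gamma(b)\wedge\gamma(c)\vdash\gamma[U]$, as required.

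Under $*$, these codes satisfy every postcondition that the combinators should satisfy, but possibly others too. The next lemma makes the combinator laws into equations.

**Lemma 10 (Strict Application).** *There is a map $\cdot:G\times G\to MG$ such that*

$$\mathsf K\cdot c=[\mathsf K(c)],\qquad\mathsf K(a)\cdot c=[a],\qquad\mathsf S\cdot c=[\mathsf S(c)],\qquad\mathsf S(a)\cdot c=[\mathsf S(a,c)],$$

$$\mathsf S(a,b)\cdot c=\mathsf{let}\ x\Leftarrow a\cdot c\ \mathsf{in}\ \mathsf{let}\ y\Leftarrow b\cdot c\ \mathsf{in}\ x\cdot y,$$

*and $d\cdot c=d*c$ whenever $d$ has none of these five forms. Moreover, $a\cdot c\models U$ implies $a*c\models U$ for all $a,c,U$.*

*Proof.* The indices are distinct and the pairing is injective, so exactly one clause applies to each pair of codes. Introduce unknowns $u(a,c)$ for $a\cdot c$ and auxiliary unknowns $v(x,b,c)$. Split the fifth clause as

$$u(\mathsf S(a,b),c)=\mathsf{let}\ x\Leftarrow u(a,c)\ \mathsf{in}\ v(x,b,c),\qquad v(x,b,c)=\mathsf{let}\ y\Leftarrow u(b,c)\ \mathsf{in}\ u(x,y).$$

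The clauses now form a system over $G$. Define

$$k(u(a,c))=\mathrm{wp}(a*c),\qquad k(v(x,b,c))=\mathrm{wp}(\mathsf{let}\ y\Leftarrow b*c\ \mathsf{in}\ x*y).$$

We check that $k$ is a bound. For the first four clauses, this follows from the choice of $k_0,k_1,s_0,s_1$, because $m\models\{r\}$ implies $\mathrm{wp}([r])\subseteq\mathrm{wp}(m)$. For $u(\mathsf S(a,b),c)$, it follows from exactness and the choice of $s_2$. For the remaining unknowns, the required inclusion is an equality. The solution provided by Def. 4 is therefore the desired map. ∎

**Lemma 11 (Abstraction).** *$(G,\cdot)$ is an MCA in which $\langle\lambda\vec x.t\rangle\in\mathcal S$ whenever all codes in $t$ lie in $\mathcal S$.*

This is the usual bracket abstraction, as in [5]. Appx. A verifies it, including the claim about $\mathcal S$.

*Proof of sufficiency in Thm. 8.* By Lems. 9(1) and 10,

$$\gamma(a)\wedge\gamma(c)\vdash\gamma[U]\quad\text{uniformly over all }(a,c,U)\text{ with }a\cdot c\models U.\tag{1}$$

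If $a,c\in\mathcal S$ and $a\cdot c\models\emptyset$, then (1) gives $\top\vdash\bot$, contrary to consistency. Together with Lem. 11, this shows that $\mathcal S$ is a separator.

Map a predicate $(U_i)_i$ of the induced tripos to $(\gamma[U_i])_i\in\mathcal T(I)$. This map commutes with reindexing and is surjective by (B1). It remains to show that it preserves and reflects entailment.

Let $e\in\mathcal S$ be evidence for $U_i\vdash_iV_i$. Since $e$ is a fixed true element, (1) gives $\gamma(c)\vdash_{i,\,c\in U_i}\gamma[V_i]$. By $(\exists)$, $\gamma[U_i]\vdash_i\gamma[V_i]$.

Conversely, assume $\gamma[U_i]\vdash_i\gamma[V_i]$. The relation

$$Q=\{(q,c,V_i)\mid q\in G,\ i\in I,\ c\in U_i\}$$

is valid: apply $(\exists)$, choose a suitable $i$ for each triple, and reindex. Take an index $p$ of $Q$ different from the five chosen above, and let $e=\langle p,p\rangle\in\mathcal S$. Then $e\cdot c=e*c\models V_i$ for all $i$ and $c\in U_i$. So $e$ is evidence for $U_i\vdash_iV_i$. ∎

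## 4 Completeness of MCA-induced Models

### 4.1 Realizing Every Tripos

For a set $R$ of answers and a pole $\Pi\subseteq R$, the continuation monad $(X\to R)\to R$ has the *Krivine modality* of [5]:

$$m\models U\iff m(k)\in\Pi\ \text{ for every }k:X\to R\text{ with }k(U)\subseteq\Pi.$$

**Theorem 12 (Completeness).** *Every tripos is induced by a monadic core with a natural modality. Every consistent tripos is induced by*

1. *a two-valued core over $N$, and*
2. *a two-valued core over the continuation monad with the Krivine modality, for any prescribed $R$ and $\emptyset\ne\Pi\subsetneq R$.*

*Proof.* The inconsistent tripos is induced by any core with a one-element $\Omega$. For a consistent tripos, take a basis by Lem. 7.

(1) By Thm. 8, it suffices to show that $N$ tracks every basis. Given $\gamma(g_i)\vdash_i\gamma[U_i]$, put

$$f(g)=\{U\mid g_i=g\text{ and }U_i\subseteq U\text{ for some }i\}.$$

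Then $f(g_i)\models U_i$. For each pair $(g,U)$ with $U\in f(g)$, choose such an $i$. Reindexing gives $\gamma(g)\vdash\gamma[U_i]\vdash\gamma[U]$ uniformly, so $f$ is sound.

(2) Well-order $R\setminus\Pi$ and $\Pi$, each with a greatest element, and place the first below the second. Then $R$ is a complete chain and $\Pi=\{r\mid r>r_0\}$ for some $r_0$. For $\mathcal U\in NX$, put

$$\tau(\mathcal U)(k)=\sup_{U\in\mathcal U}\ \inf_{x\in U}k(x).$$

Nonempty infima are attained. Hence, for every $r$ other than the top,

$$\tau(\mathcal U)(k)>r\iff\{x\mid k(x)>r\}\in\mathcal U.\tag{2}$$

An element of $R$ is determined by the elements strictly below it. So (2) and the formulas for unit and bind in $N$ show that $\tau$ is a monad morphism. Taking $r=r_0$ and using upward closure gives $\tau(\mathcal U)\models U\iff U\in\mathcal U$.

Composing the application from part (1) with $\tau$ therefore preserves the MCA laws, progress and the entailment relation. ∎

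In particular, every evidenced frame and every implicative algebra has the same tripos as some monadic core. Part (2) does not require control operators in the separator, which is why it reaches intuitionistic triposes as well as classical ones.

### 4.2 Complete Effects

Call an effect *complete* if every consistent tripos is induced by a core over it. To find what completeness requires, we test it on reduced powers.

For an infinite regular cardinal $\kappa$, let $\mathcal F_\kappa$ have as predicates the families of subsets of $\kappa$, ordered by

$$\varphi_i\vdash_i\psi_i\iff\exists\alpha<\kappa.\ \forall i.\ \ \varphi_i\setminus\alpha\subseteq\psi_i.$$

This is a consistent tripos. It is the implicative tripos [11] of the Boolean algebra $\mathcal P(\kappa)$, with the filter generated by the final segments as separator.

**Lemma 13.** *Suppose a core, with arbitrary $\Omega$ and modality, induces $\mathcal F_\kappa$.*

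1. *Some $n\in M\mathbb A$ has $\Diamond n(0)\ne0$.*
2. *For each cardinal $\lambda<\kappa$ there are $X\subseteq\mathcal S$ of size $\lambda$ and $e\in\mathcal S$ with $\Diamond(e\cdot e)(\delta_s)=1$ for all $s\in X$.*

*Proof.* In $\mathcal F_\kappa$, the predicate $(\{\alpha\})_{\alpha<\kappa}$ is pointwise false, but its restriction to an unbounded set of indices is never $\bot$. Let $\varphi$ be the corresponding predicate of the core. Choose evidence $e_\alpha$ for each $\varphi_\alpha\vdash\bot$.

Since $\varphi\neq\bot$, some $\varphi_\alpha(c)$ is nonzero. Then $n=e_\alpha\cdot c$ proves (1).

No code equals $e_\alpha$ for unboundedly many $\alpha$, so $|\mathcal S|\ge\kappa$ by regularity. Choose $X\subseteq\mathcal S$ of size $\lambda$. The predicate $(\delta_s)_{s\in X}$ is pointwise true. By regularity, every pointwise true predicate of $\mathcal F_\kappa$ on fewer than $\kappa$ indices is $\top$. Evidence $e$ for this proves (2). ∎

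**Theorem 14 (Complete Effects).** *For a recursive effect, the following are equivalent.*

1. *The effect is complete.*
2. *For every set $X$, including $\emptyset$, there are an* angelic choice *$a_X\in MX$ and a* demonic choice *$d_X\in MX$, meaning that*
$$a_X\models U\iff U\neq\emptyset,\qquad\qquad d_X\models U\iff U=X.$$
3. *The map $\mathrm{wp}:MX\to NX$ is surjective for every $X$.*

*Proof.* (2)⇒(3). By exactness,

$$\mathcal U=\mathrm{wp}\big(\mathsf{let}\ U\Leftarrow a_{\mathcal U}\ \mathsf{in}\ \mathsf{let}\ x\Leftarrow d_U\ \mathsf{in}\ [x]\big).$$

(3)⇒(1). Lift the maps $f$ in the proof of Thm. 12(1) along $\mathrm{wp}$, and apply Thm. 8.

(1)⇒(2). The system $z=\mathsf{let}\ x\Leftarrow z\ \mathsf{in}\ z$ over $\emptyset$ has the empty family as a bound. Its solution therefore provides $a_\emptyset$. Its image in any $MX$, written $\mathsf{div}$, satisfies no postcondition. With $n$ as in Lem. 13(1), take $d_\emptyset=\mathsf{let}\ x\Leftarrow n\ \mathsf{in}\ a_\emptyset$.

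Now let $X\ne\emptyset$. Apply Lem. 13(2) with $\kappa>|X|$, identifying $X$ with a subset of $\mathcal S$. Let $a_X$ be the image of $e\cdot e$ under a retraction $\mathbb A\to X$. It satisfies every singleton, and by progress it does not satisfy $\emptyset$.

For $d_X$, take a core inducing the tripos $I\mapsto\mathcal P(X)^I$ with the pointwise order. The isomorphism assigns to each $V\subseteq\mathbb A$ a value $\|V\|\subseteq X$. This assignment is surjective. It preserves unions, since these are existential quantifiers on both sides. Hence each set

$$W_x=\{c\in\mathbb A\mid\|\{c\}\|=\{x\}\}$$

is nonempty. These sets are disjoint, and $W_U:=\bigcup_{x\in U}W_x$ has value $U$.

As $W_X$ is true, some $e\in\mathcal S$ has $e\cdot e\models W_X$. If $e\cdot e\models W_U$, then $\langle\lambda x.e\bullet e\rangle$ shows that $W_U$ is true, so $U=X$. Put $f(c)=[x]$ for $c\in W_x$, and $f(c)=\mathsf{div}$ for $c\notin W_X$. By exactness, $\mathsf{let}\ c\Leftarrow e\cdot e\ \mathsf{in}\ f(c)$ is a demonic choice. ∎

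Thus $N$ is the smallest complete recursive effect, in the sense that it is a quotient of every other one.

### 4.3 The Standard Instances

Five families of monads are considered in [5]. Writing $\mathcal P_{\le1}$ for the set of sub-singletons, they are:

- *partial*, $\mathcal P_{\le1}(X)$;
- *relational*, $\mathcal P(X)$;
- *parameterized*, $\mathbf P\to\mathcal P_{\le1}(X)$;
- *stateful*, $\mathit{St}\to\mathcal P(\mathit{St}\times X)$, or its submonad in which states only increase along a preorder;
- *continuation*, $(X\to R)\to R$.

The following theorem assumes neither exactness nor recursion. It allows every $\Omega$ and every choice of parameters, states and answers. A monad *has a rank* if there is a cardinal $\lambda$ such that each $m\in MX$ comes from $MY$ for some $Y\subseteq X$ with $|Y|<\lambda$.

**Theorem 15 (Incompleteness).**

1. *If $M$ has a rank, then for large $\kappa$ no core over $M$ induces $\mathcal F_\kappa$.*
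2. *No partial, relational or parameterized core induces $\mathcal F_\omega$.*
3. *No stateful core with a natural modality induces $\mathcal F_\omega$.*
4. *Every continuation core with a natural modality has a one-element $\Omega$.*

The proof is in Appx. B. If naturality is required, none of the five families is complete, whereas $N$ is. Part (4) also shows that the continuation example of [5] needs the definition without naturality. Under that definition it is complete, by Thm. 12(2).

Thm. 8 also describes effects that are not complete. Following Frey [8], call $\pi\in\mathcal T(I)$ *$\exists$-prime* if every entailment $\pi_{u(j)}\vdash_j\exists_{k\in K_j}\varphi_{jk}$ admits a choice of $k_j\in K_j$ with $\pi_{u(j)}\vdash_j\varphi_{jk_j}$. A tripos has *enough* $\exists$-primes if every predicate is $\exists_v\pi$ for some function $v$ and some $\exists$-prime $\pi$.

**Corollary 16 (Angelic Realizability).** *A consistent tripos is induced by a two-valued relational core with the angelic modality if and only if it has enough $\exists$-primes and these are closed under finite meets.*

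*Proof.* We use the following observation twice. If $\pi$ satisfies (B1), then every $\exists$-prime predicate is a reindexing of $\pi$. Indeed, if $(\pi[U_i])_i$ is prime, there are $u_i\in U_i$ with $\pi[U_i]\vdash_i\pi(u_i)\vdash_i\pi[U_i]$.

In an angelic core, families of singletons are prime, because a set that meets a union meets one of its members. They satisfy (B1), so there are enough primes and every prime is such a family. Closure under finite meets follows from the pairing of Sec. 3.2 and from $\top=\{s\}$ for $s\in\mathcal S$.

Conversely, write $\mathrm{tr}=\exists_v\pi$ with $\pi$ prime. Then $\pi$ satisfies (B1). The prime predicate $\pi(a)\wedge\pi(b)$ has the form $\pi(a\sqcap b)$. Since $\top$ is prime, each true $\pi[U_i]$ has a true element $w_i\in U_i$, which gives (B3). Lem. 7 yields a basis $\gamma$, which is prime as a reindexing of $\pi$.

Given $\gamma(g_i)\vdash_i\gamma[U_i]$, choose $u_i\in U_i$ with $\gamma(g_i)\vdash_i\gamma(u_i)$. The map $f(g)=\{u_i\mid g_i=g\}$ satisfies $f(g_i)\models U_i$, and it is sound by reindexing. Thm. 8 now applies. ∎

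Frey obtains this class of triposes from relationally complete uniform preorders, and suggests viewing those as relational PCAs [8]. Cor. 16 presents the same class by relational algebras with strict combinator equations.

### 4.4 Assemblies and Exact Completion

An *assembly* over $\mathcal T$ is a pair $(X,\varphi)$ with $\varphi\in\mathcal T(X)$ pointwise true. A morphism $(X,\varphi)\to(Y,\psi)$ is a function $f$ with $\varphi_x\vdash_x\psi_{f(x)}$. For the tripos of an evidenced frame, this category is equivalent to the one defined in [5]. It depends only on the tripos. The quasitopos property conjectured in [5] therefore follows from known results: every tripos is implicative [12], and implicative assemblies form a quasitopos [4].

The other question raised in [5] is whether an ex/reg completion recovers the topos $\mathbf{Set}[\mathcal T]$. Miquel and Worytkiewicz [13] study this comparison for implicative algebras and note that it need not be an equivalence. We give an exact criterion, using two standard facts.

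- There is a finite-limit-preserving functor $\Delta:\mathbf{Set}\to\mathbf{Set}[\mathcal T]$ with $\mathrm{Sub}(\Delta X)\cong\mathcal T(X)$ naturally in $X$. Every object is a quotient of a subobject of some $\Delta X$ [10, 14].
- A functor into an exact category is an ex/reg completion if and only if it is fully faithful, its essential image is closed under finite products and subobjects, and every object is a quotient of an object in that image [2, 14].

Let $J$ send an assembly $(X,\varphi)$ to the corresponding subobject of $\Delta X$.

**Theorem 17 (Dropping the Separator).** *For a consistent tripos, the following are equivalent.*

1. *$J$ exhibits $\mathbf{Set}[\mathcal T]$ as the ex/reg completion of the assemblies.*
2. *Every predicate is $\exists_f\psi$ for some function $f$ and some pointwise true $\psi$.*
3. *$\mathcal T$ is induced by a two-valued core with $\mathcal S=\mathbb A$.*

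*The core in (3) can be taken over $N$.*

*Proof.* (2)⇒(3). Let $\pi$ be the restriction of $\mathrm{tr}$ to the true elements of $\Sigma$. Every pointwise true predicate is a reindexing of $\pi$. This gives (B3) and the operation $\sqcap$, and together with (2) it gives (B1). Lem. 7 yields a basis all of whose elements are true. Since $N$ tracks every basis, Thm. 8 applies.

(3)⇒(2). We have $U_i=\exists_{c\in U_i}\{c\}$, and every $\{c\}$ is true.

(1)⇒(2). A subobject $\varphi$ of $\Delta X$ is a quotient of some $J(Y,\psi)$. By fullness, the composite $J(Y,\psi)\to\Delta X=J(X,\top)$ is $Jf$ for a function $f$. Taking images gives $\varphi=\exists_f\psi$.

(2)⇒(1). For $\varphi\in\mathcal T(X)$, let $X_\varphi$ be the set of points where $\varphi$ is true. If $\varphi=\exists_f\psi$ as in (2), then $f$ takes values in $X_\varphi$. Thus

$$\varphi\subseteq\Delta X_\varphi\quad\text{as subobjects of }\Delta X.\tag{3}$$

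So the domain of $\varphi$ is isomorphic to $J(X_\varphi,\varphi|_{X_\varphi})$. The essential image of $J$ therefore consists of all subobjects of the objects $\Delta X$, and it has the required closure and covering properties.

It remains to prove that $J$ is fully faithful. First, every point $p:1\to\Delta Y$ is $\Delta y$ for a unique $y\in Y$. By consistency, $p$ is a nonzero subobject. Since $\Delta\emptyset=0$, (3) shows that it is true at some $y$. Then $\Delta y$ factors through $p$, so the two are equal. For $y\ne y'$, the equalizer of $\Delta y$ and $\Delta y'$ is $\Delta\emptyset$, which gives uniqueness.

Now let $h:J(X,\varphi)\to J(Y,\psi)$. Each $x\in X$ gives a point of the domain, which $h$ sends to $\Delta f(x)$ for a unique $f(x)\in Y$. The graph of $h$ is a subobject of $\Delta(X\times Y)$ whose true points form the graph of $f$. By (3), it lies in the graph of $\Delta f$. So $h$ is the restriction of $\Delta f$. Hence $f$ is a morphism of assemblies, and it is the only one with $Jf=h$. ∎

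## 5 Conclusion and Future Work

The construction of [5] produces exactly the triposes over $\mathbf{Set}$. One effect with two truth values accounts for all consistent ones, and among recursive effects its choice operations are necessary as well as sufficient. Each recursive effect presents the triposes with a basis that it tracks. A proper separator is needed in a two-valued presentation precisely when the assemblies fail to recover the topos by ex/reg completion.

Three questions remain. Thms. 8 and 14 assume exactness and recursion, and we have no corresponding characterization for arbitrary modalities. Thm. 15 does not decide whether stateful cores become complete once naturality is dropped. Finally, our proofs use the axiom of choice, so extending them to the base toposes of [3] requires further work.

## References

1. R.-J. Back and J. von Wright. *Refinement Calculus: A Systematic Introduction.* Springer, 1998.
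2. A. Carboni. Some free constructions in realizability and proof theory. *J. Pure Appl. Algebra* 103, 1995.
3. F. Castro, L. Cohen, A. Grunfeld and É. Miquey. Evidence-carrying transport across effects. arXiv:2611.18147, 2026.
4. F. Castro, A. Miquel and K. Worytkiewicz. Implicative assemblies. arXiv:2304.10429, 2023.
5. L. Cohen, A. Grunfeld, D. Kirst and É. Miquey. From partial to monadic: combinatory algebra with effects. *FSCD 2025*, LIPIcs 337. arXiv:2506.09453.
6. L. Cohen, É. Miquey and R. Tate. Evidenced frames: a unifying framework broadening realizability models. *LICS 2021*.
7. E. Faber and J. van Oosten. Effective operations of type 2 in PCAs. *Computability* 5, 2016.
8. J. Frey. Uniform preorders and partial combinatory algebras. arXiv:2403.17340, 2024.
9. P. Hofstra. All realizability is relative. *Math. Proc. Cambridge Philos. Soc.* 141, 2006.
10. J. M. E. Hyland, P. T. Johnstone and A. M. Pitts. Tripos theory. *Math. Proc. Cambridge Philos. Soc.* 88, 1980.
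11. A. Miquel. Implicative algebras: a new foundation for realizability and forcing. arXiv:1802.00528, 2018.
12. A. Miquel. Implicative algebras II: completeness w.r.t. Set-based triposes. arXiv:2011.09085, 2020.
13. A. Miquel and K. Worytkiewicz. Completions of implicative assemblies. arXiv:2306.10120, 2023.
14. J. van Oosten. *Realizability: An Introduction to its Categorical Side.* Elsevier, 2008.
15. R. Yamada. Effectful toposes and their Lawvere–Tierney topologies. arXiv:2602.23086, 2026.

## A Proof of Lem. 11

Define an operation on expressions by

$$\lambda^*x.x=\mathsf S\bullet\mathsf K\bullet\mathsf K,\qquad\lambda^*x.y=\mathsf K\bullet y,\qquad\lambda^*x.(t\bullet t')=\mathsf S\bullet(\lambda^*x.t)\bullet(\lambda^*x.t'),$$

where $y$ is a code or a variable other than $x$. It commutes with substituting codes for variables other than $x$.

Suppose $t$ has no variable except $x$. Define a code $c_t$ by

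$$c_x=\mathsf S(\mathsf K,\mathsf K),\qquad c_a=\mathsf K(a),\qquad c_{t\bullet t'}=\mathsf S(c_t,c_{t'}).$$

Induction on $t$, using the equations of Lem. 10, gives

$$\nu(\lambda^*x.t)=[c_t],\qquad c_t\cdot b=\nu(t\{b/x\}).$$

Define $\langle\lambda x_0\dots x_n.t\rangle$ to be $c_{t'}$, where $t'=\lambda^*x_1\dots\lambda^*x_n.t$ is regarded as an expression in $x_0$. Applying this code to $b$ gives $\nu(\lambda^*x_1\dots\lambda^*x_n.t\{b/x_0\})$. For $n=0$ this is $\nu(t\{b/x_0\})$. For $n>0$ it is $[\langle\lambda x_1\dots x_n.t\{b/x_0\}\rangle]$. These are the MCA laws.

Finally, $c_{t'}$ is built by pairing from the five indices and the codes in $t$. The indices lie in $\mathcal S$, and $\mathcal S$ is closed under pairing. ∎

## B Proof of Thm. 15

We begin with two facts about an arbitrary core. First, if $t$ is a closed expression whose codes lie in $\mathcal S$, then $\nu(t)=\langle\lambda x.t\rangle\cdot s$ for any $s\in\mathcal S$. By progress,

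$$\Diamond(\nu(t))(0)=0.\tag{4}$$

Second, suppose $\Diamond m(\delta_s)=1$. For any Kleisli map $f$,

$$\Diamond(f(s))(0)\le\Diamond(\mathsf{let}\ x\Leftarrow m\ \mathsf{in}\ f(x))(0).\tag{5}$$

Indeed, the left side equals $\bigwedge_x\big(\delta_s(x)\to\Diamond(f(x))(0)\big)$, so Internal Monotonicity and After-Bind apply.

For parts (1)–(3), suppose that the core induces $\mathcal F_\kappa$. Take $n$, $X$ and $e$ from Lem. 13, and put $m=e\cdot e$. Thus $\Diamond n(0)\neq0$, $\Diamond m(0)=0$, and $\Diamond m(\delta_s)=1$ for $s\in X$.

**Monads with a rank.** Let $\lambda$ be as in the definition of rank, with $\kappa>\lambda=|X|$. Then $m$ comes from $MY$ for some $Y\subseteq\mathbb A$ that omits an element $s\in X$. Put $f(s)=n$, and $f(x)=[x]$ for $x\ne s$. Binding $m$ with $f$ returns $m$. So (5) gives $\Diamond n(0)\le\Diamond m(0)=0$, a contradiction.

In the next three cases, take $\kappa=\omega$ and $X=\{c_0,c_1\}$ with $c_0\ne c_1$.

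**Partial and parameterized monads.** The partial monad is the case of one parameter. The parameter set is nonempty because $m\ne n$. So the unit is injective, and hence so is the pairing $\langle x,y\rangle=\langle\lambda z.z\bullet x\bullet y\rangle$. Let

$$m'=\mathsf{let}\ x\Leftarrow m\ \mathsf{in}\ \mathsf{let}\ y\Leftarrow m\ \mathsf{in}\ [\langle x,y\rangle].$$

This is the evaluation of $\langle\lambda xyz.z\bullet x\bullet y\rangle\bullet(e\bullet e)\bullet(e\bullet e)$, so $\Diamond m'(0)=0$ by (4). The modality laws give $\Diamond m'(\delta_{\langle c_0,c_1\rangle})=1$.

For each parameter, $m$ has at most one result. So $m'$ comes from $MY$ with $Y=\{\langle x,x\rangle\mid x\in\mathbb A\}$, and $Y$ omits $\langle c_0,c_1\rangle$. The preceding argument, applied to $m'$, gives a contradiction.

**The relational monad.** Binding $n$ with the constant map $\emptyset$ gives $\emptyset$. By monotonicity and After-Bind, $\Diamond\emptyset(0)\ge\Diamond n(0)\ne0$. In particular, $m\ne\emptyset$.

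Choose $i$ with $m\ne\{c_i\}$. Put $f(c_i)=\emptyset$, and $f(x)=[c_0]$ for $x\neq c_i$. Binding $m$ with $f$ gives $[c_0]$. Then (5) and (4) give $\Diamond\emptyset(0)\le\Diamond[c_0](0)=0$, a contradiction.

**Stateful monads.** Let $o=\lambda\sigma.\emptyset$. As in the relational case, $z:=\Diamond o(0)\neq0$. Let $m_i$ be obtained by binding $m$ with the map that sends $c_i$ to $o$ and every other $x$ to $[x]$. By (5), $z\le\Diamond m_i(0)$.

At each state, the outcomes of $m$ are the union of those of $m_0$ and $m_1$. Hence

$$m=\mathsf{let}\ i\Leftarrow b\ \mathsf{in}\ m_i,\qquad\text{where }b=\lambda\sigma.\{(\sigma,0),(\sigma,1)\}.$$

Both $o$ and $b$ belong to the increasing submonad. The map $\{0,1\}\to\{\star\}$ sends $b$ to $[\star]$. Writing $z$ also for the constant predicate, naturality gives $\Diamond b(z)=\Diamond[\star](z)\ge z$. Monotonicity and After-Bind now give $z\le\Diamond m(0)=0$, a contradiction.

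**Continuation monads.** Consider any continuation core with a natural modality. Define $p\in M\{0,1,2\}$ by $p(k)=k(2)$ if $k(0)=k(1)$, and $p(k)=k(0)$ otherwise. Let $x\ne y$.

The map $(0,1,2)\mapsto(x,y,y)$ sends $p$ to $[x]$. By naturality and After-Return,

$$\Diamond p(\delta_0)=\Diamond[x](\delta_x)=1.$$

The map $(0,1,2)\mapsto(x,x,y)$ sends $p$ to $[y]$. By naturality and (4), for any $s\in\mathcal S$,

$$\Diamond p(\delta_0\vee\delta_1)=\Diamond[y](\delta_x)=\Diamond[\star](0)=\Diamond[s](0)=0.$$

Monotonicity gives $1\le0$ in $\Omega$. ∎
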